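\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem*{thm*}{Main result}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Adaptive Adjacency Labeling: Optimal Labels for Sparse and Power-Law Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study adjacency labeling, or equivalently induced-universal graphs, for families defined by constraints on the degrees. Counting the members of a family gives a lower bound on the label length, but for general families this bound cannot be attained. For sparse graphs and power-law graphs, Petersen, Rotbart, Simonsen and Wulff-Nilsen left gaps of a power of $\log n$ between the upper and lower bounds.

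We close these gaps and determine the leading constants. We prove that a single decoder attains the counting bound within $O(\log^3 n)$ bits on every family of $n$-vertex graphs that is closed under lowering degrees. For graphs with at most $m$ edges and $n\ge3\sqrt m+2$, the optimal length is $\gamma\sqrt m+O(\log n)$, where $\gamma\approx1.1475$. For degree tails bounded by $Cnj^{1-\alpha}$, it is $\kappa_\alpha(Cn)^{1/\alpha}+O(\log^3n)$, where $\kappa_\alpha$ solves an entropy maximization problem. The upper bounds come from a general reduction that turns short probabilistic descriptions of all induced subgraphs into labels. The construction is probabilistic and is not computationally efficient.
\end{abstract}

\section{Introduction}

An \emph{adjacency labeling scheme} stores a graph in its vertices. Each vertex receives a distinct binary string, and a decoder that sees only two of these strings must tell whether the two vertices are adjacent. A decoder can itself be viewed as a graph whose vertices are the labels. Short labels therefore correspond to a small \emph{host}, or induced-universal graph, which contains every graph of interest as an induced subgraph \citep{KNR}.

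Throughout, graphs are simple, $n\ge2$, and $[k]=\{1,\dots,k\}$. Logarithms are in base $2$, and $H(p)=-p\log p-(1-p)\log(1-p)$. For a family $\F$ of $n$-vertex graphs, $\ell(\F)$ is the logarithm of the least number of vertices of a host for $\F$. The optimal label length is then $\lceil\ell(\F)\rceil$.

\subsection{Universal labeling}

The labels of $k$ vertices determine the subgraph that they induce. If the members of $\F$ induce $R$ different graphs on $k$ numbered vertices, then $\ell(\F)\ge(\log R)/k$. We call this the \emph{counting bound}, and we ask when it is attained.

For the family of all graphs, the bound is $(n-1)/2$ \citep{Moon}. It is attained within $O(1)$ bits \citep{AKTZ} and even within $o(1)$ bits \citep{Alon}. \citet{BEGS} attain it within $o(n)$ bits for every hereditary class, which settles the first order for dense classes. For sparse classes it can fail badly. \citet{HH} construct hereditary classes with counting bound $O(\log n)$ whose labels have polynomial length. Closure under subgraphs still allows a loss by a factor $\log n$ \citep{BDSZZ}.

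The best understood degree constraint is a common bound $D$ on all degrees. \citet{AN} treat constant $D$, and \citet{AAHKS} obtain the first order for large $D$. A recent preprint \citep{ER} attains the counting bound within $O(\log n)$ bits for every $D$, using an Erd\H os--R\'enyi graph as the host. It is the closest predecessor of our construction.

Less is known when degrees vary widely. For graphs with at most $m$ edges, \citet{PRSW} prove
\[
\lfloor\sqrt m/2\rfloor\le \text{label length}\le\sqrt{2m\log n}+2\log n+1,
\]
the lower bound refining an observation of \citet{Spinrad}. For power-law graphs with exponent $\alpha>2$, they prove a lower bound $\Omega(n^{1/\alpha})$ and an upper bound $O(n^{1/\alpha}(\log n)^{1-1/\alpha})$.

\subsection{Adaptive labeling}

The schemes of \citet{PRSW} use a degree threshold tuned to the family. We ask for more: one decoder, depending only on $n$, whose labels on each family are nearly as short as those of the best decoder designed for that family. We call such a decoder \emph{adaptive}.

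This difficulty is already present within a single family. The graphs with $m$ edges include a clique on about $\sqrt{2m}$ vertices, a matching on $2m$ vertices, and graphs of all intermediate densities. A first moment calculation shows that a host $G(N,p)$ containing both the clique and the matching needs $\log N=\Omega(\sqrt m\log m)$, whatever $p$ is. Moreover, several densities may occur in nested parts of one graph. The host must accommodate them all without paying for each in turn.

\subsection{Contributions and organization of the paper}

Section~\ref{sec:families} defines degree-monotone families and their counting bound $\beta$. Section~\ref{sec:host} constructs the \emph{layered host}. Its rule is to fit an edge model to the current vertex set, to pass the subset that is too expensive under this model to the next layer, and to refit. Each vertex pays for one model only, however many layers there are.

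Section~\ref{sec:main} presents the results, of which the principal one is the following.

\begin{thm*}[Theorem~\ref{thm:main}]
One decoder attains the counting bound within $O(\log^3n)$ bits on every degree-monotone family of $n$-vertex graphs.
\end{thm*}

We also obtain the sharp constant for graphs with $m$ edges (Theorem~\ref{thm:edges}) and for power-law graphs (Theorem~\ref{thm:power}). The lower bounds are proved in Section~\ref{sec:lower}, and the host is analyzed in Section~\ref{sec:analysis}.

Several ingredients are classical. Random hosts are used by \citet{Alon} and in \citep{ER}. Our second moment computation is the one for subgraph thresholds \citep{Boll}. The layers adapt the decomposition of a graph by density, in the spirit of \citet{Hakimi} and \citet{Fuji}. The degree model is the $\beta$-model \citep[see][]{CDS}. To pass from entropy to counting we use a theorem of \citet{Barv}, recalled in Appendix~\ref{app:barv}.

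\section{Degree-Monotone Families}\label{sec:families}

\begin{dfn}[\textsc{degree-monotone family}]
A family $\F$ of graphs on $[n]$ is \emph{degree-monotone} if it contains $G'$ whenever it contains some $G$ with $\deg_{G'}(v)\le\deg_G(v)$ for all $v$.
\end{dfn}

Upper bounds on the number of edges, on moments of the degrees, on the tail of the degree distribution, or on the $h$-index all define such families. So do arbitrary unions and intersections of these conditions.

\subsection{Counting and entropy}

For nonnegative integers $d_1,\dots,d_k$, let $N(d_1,\dots,d_k)$ be the number of graphs on $[k]$ in which each vertex $i$ has degree at most $d_i$. This function is symmetric and nondecreasing.

\begin{dfn}[\textsc{counting bound}]
If $G$ has degrees $d_1\ge\dots\ge d_n$, set
\[
\beta(G)=\max_{1\le k\le n}\frac1k\log N(d_1,\dots,d_k),
\]
and let $\beta(\F)=\max_{G\in\F}\beta(G)$.
\end{dfn}

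A \emph{profile} on $[k]$ is a symmetric matrix $p$ with entries in $[0,1]$ and zero diagonal. Its entropy is $S(p)=\sum_{i<j}H(p_{ij})$. The next lemma, proved in Appendix~\ref{app:proofs}, shows that counting amounts to maximizing entropy.

\begin{lem}[\textsc{counting and entropy}]\label{lem:count}
Let $k\ge2$ and $d=(d_1,\dots,d_k)$.
\begin{enumerate}
\item[(i)] Some profile with row sums at most $d_i$ has $S(p)\ge\log N(d)$.
\item[(ii)] For $s\ge0$, every profile with row sums at most $d_i+s$ satisfies
\[
S(p)\le\log N(d)+O\big(k(s+\log k)\log k\big),
\]
with an absolute implied constant.
\end{enumerate}
\end{lem}

\subsection{Sparse and power-law families}

Let $\mathcal E(n,m)$ be the family of graphs on $[n]$ with at most $m$ edges. The relevant constant is
\[
\gamma=\max_{0<p<1}\frac{H(p)}{\sqrt{2p}}\approx1.1475.
\]
The derivative of this ratio has the sign of the concave function $(1+p)\ln(1-p)-p\ln p$. The maximum is attained at its unique root $p_*\approx0.2415$ in $(0,1)$.

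\begin{dfn}[\textsc{power-law family}]
For $\alpha>1$ and $C>0$, the family $\cP(n,C,\alpha)$ consists of the graphs on $[n]$ that have at most $Cnj^{1-\alpha}$ vertices of degree at least $j$, for every integer $j\ge1$.
\end{dfn}

Put $\rho=1/(\alpha-1)$ and $h=(Cn)^{1/\alpha}$. In terms of the ordered degrees, membership means that
\begin{equation}\label{eq:env}
d_i\le h\,(i/h)^{-\rho}\qquad(1\le i\le n).
\end{equation}
Thus $h$ is the point where the bound on the degree equals the rank. Measuring both in units of $h$ leads to
\begin{equation}\label{eq:kappa}
\kappa_\alpha=\sup_{K,W}\frac1{2K}\iint_{[0,K]^2}H(W(x,y))\,dx\,dy.
\end{equation}
The supremum is over $K>0$ and symmetric measurable $W:[0,K]^2\to[0,1]$ with $\int_0^KW(x,y)\,dy\le x^{-\rho}$ for almost every $x$.

\begin{lem}[\textsc{the power-law constant}]\label{lem:kappa}
Let $g(x)=xH(\min\{1/2,x^{-1-\rho}\})$.
\begin{enumerate}
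\item[(i)] $2^{-1/\alpha}\le\kappa_\alpha\le\sup g<\infty$. In \eqref{eq:kappa}, $K$ may be restricted to a compact subinterval of $(0,\infty)$.
\item[(ii)] For any $h>0$, a profile on $[k]$ with row sums at most $h(i/h)^{-\rho}$ has $S(p)\le\kappa_\alpha hk$.
\end{enumerate}
\end{lem}

The proof is also in Appendix~\ref{app:proofs}.

\section{The Layered Host}\label{sec:host}

\subsection{Edge models}

\begin{dfn}[\textsc{edge model}]
An \emph{edge model} consists of a finite set $\Theta$ of parameters, a finite set $D$ of descriptors, and symmetric functions $p_\theta:D^2\to(0,1)$ for $\theta\in\Theta$.

Given a graph $G$ on $[n]$ and descriptors $\sigma:[n]\to D$, the \emph{cost} of a pair $uv$ is $-\log p_\theta(\sigma(u),\sigma(v))$ if $uv$ is an edge, and $-\log(1-p_\theta(\sigma(u),\sigma(v)))$ otherwise. We write $c_\theta(U)$ for the total cost of the pairs inside $U$.

The graph $G$ has \emph{rate at most $\lambda$} if, for some $\sigma$,
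\[
\min_{\theta\in\Theta}c_\theta(U)\le\lambda|U|\qquad\text{for every }U\subseteq[n].
\]
\end{dfn}

The descriptors are fixed once and for all, but the parameter may depend on $U$. The condition therefore says that each induced subgraph, taken separately, can be compressed to $\lambda$ bits per vertex, plus the description of the model.

\subsection{Construction of the host}

Fix an edge model and $\lambda\ge0$. A \emph{type} is a triple $\tau=(t,\theta,s)$ in $T=[n]\times\Theta\times D$, where $t$ is called the layer. For $\tau'=(t',\theta',s')$, define
\[
w(\tau,\tau')=\begin{cases}
p_\theta(s,s')&\text{if }t<t'\text{ or }(t,\theta)=(t',\theta'),\\
p_{\theta'}(s,s')&\text{if }t'<t,\\
1/2&\text{otherwise.}
\end{cases}
\]
This function is symmetric. A pair uses the parameter carried by its endpoint in the earlier layer.

Let $M=\lceil n2^\lambda\rceil$. A \emph{block} is a random graph on $[n]\times T\times[M]$. For $u\ne v$, the vertices $(u,\tau,x)$ and $(v,\tau',x')$ are joined with probability $w(\tau,\tau')$, independently over all such pairs. There are no other edges. The \emph{layered host} is the disjoint union of $n^2$ independent blocks.

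\begin{thm}[\textsc{from compression to labeling}]\label{thm:host}
The layered host has at most $2n^5|\Theta||D|\,2^\lambda$ vertices. With positive probability, it contains every $n$-vertex graph of rate at most $\lambda$ as an induced subgraph.
\end{thm}

The proof is in Section~\ref{sec:analysis}. In bits, a label costs $\lambda$, plus one parameter, one descriptor and $5\log n+1$.

\section{Main Results}\label{sec:main}

\subsection{Adaptivity to degree-monotone families}

\begin{thm}[\textsc{the counting bound is attained adaptively}]\label{thm:main}
For every $n$, there is a decoder under which each $n$-vertex graph $G$ has labels of length at most $\beta(G)+O(\log^3n)$. Every nonempty degree-monotone family $\F$ satisfies
\[
\beta(\F)\le\ell(\F)\le\beta(\F)+O(\log^3n).
\]
The implied constants are absolute.
\end{thm}

\begin{proof}
The lower bound is proved in Section~\ref{sec:lowdeg}. Lemma~\ref{lem:degree} supplies an edge model, depending only on $n$, with $|D|=n$ and $\log|\Theta|=O(\log^3n)$. In this model every $G$ has rate at most $\beta(G)+O(\log^2n)$.

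For each integer $0\le b\le n$, Theorem~\ref{thm:host} then gives a host with $2^{b+O(\log^3n)}$ vertices for all graphs with $\beta(G)\le b$. Note that $\beta(G)\le n/2$ always holds. The label of a vertex consists of $b=\lceil\beta(G)\rceil$, written on $\lceil\log(n+1)\rceil$ bits, followed by the name of its image in the corresponding host. For the bound on $\ell(\F)$, use the host with $b=\lceil\beta(\F)\rceil$.
\end{proof}

\subsection{Graphs with $m$ edges}

For this family a one-parameter model suffices, and the error term is smaller.

\begin{thm}[\textsc{sparse graphs}]\label{thm:edges}
If $m\ge1$ and $n\ge3\sqrt m+2$, then
\[
\gamma\sqrt m-2\le\ell(\mathcal E(n,m))\le\gamma\sqrt m+8\log n+4.
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:density} gives a model with $|D|=1$ and $|\Theta|\le n^3$ in which every member has rate at most $\gamma\sqrt m+3$. Apply Theorem~\ref{thm:host}. The lower bound is proved in Section~\ref{sec:lowedges}.
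\end{proof}

Taking $n=2m+3$, we get a host with $2^{\gamma\sqrt m}m^{O(1)}$ vertices for all graphs with at most $m$ edges and no isolated vertices. This is optimal up to the polynomial factor. The lower bound comes from graphs of density $p_*$ on about $2.88\sqrt m$ vertices.

\subsection{Power-law graphs}

\begin{thm}[\textsc{power-law graphs}]\label{thm:power}
For fixed $\alpha>1$ and $C>0$,
\[
\ell(\cP(n,C,\alpha))=\kappa_\alpha(Cn)^{1/\alpha}+O(\log^3n).
\]
The upper bound is attained by the decoder of Theorem~\ref{thm:main}, which knows neither $C$ nor $\alpha$.
\end{thm}

\begin{proof}
By \eqref{eq:env}, Lemma~\ref{lem:count}(i) and Lemma~\ref{lem:kappa}(ii), every member has $\beta(G)\le\kappa_\alpha h$. Apply Theorem~\ref{thm:main}. The lower bound is proved in Section~\ref{sec:lowpower}.
\end{proof}

\citet{PRSW} work with two nested families. In the smaller one, $\cP'_\alpha$, the number of vertices of degree $j$ is $Cnj^{-\alpha}$ up to rounding and small corrections for $j\le2$. The larger one, $\cP_\alpha$, imposes the tail bound $C'nj^{1-\alpha}$ only for $j\ge\Delta$, where $\Delta=(n/\log n)^{1/\alpha}$ and $C'$ is a constant. Their lower bound concerns the first family and their upper bound the second. These families turn out to lie at opposite ends of the gap.

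\begin{cor}\label{cor:gap}
For $\alpha>2$, $\ell(\cP'_\alpha)=\Theta(n^{1/\alpha})$. For $\alpha>1$,
\[
\ell(\cP_\alpha)\sim\frac{\alpha-1}{2\alpha}\,n^{1/\alpha}(\log n)^{1-1/\alpha}.
\]
\end{cor}

\begin{proof}
A member of $\cP'_\alpha$ has at most $Cnj^{-\alpha}+2$ vertices of degree $j$, and its maximum degree is $O(n^{1/\alpha})$ \citep[Proposition~1]{PRSW}. Summing over degrees shows that it lies in $\cP(n,C'',\alpha)$ for a constant $C''$. Theorem~\ref{thm:power} now matches their lower bound $\Omega(n^{1/\alpha})$.

The family $\cP_\alpha$ is degree-monotone and contains all graphs of maximum degree $\lceil\Delta\rceil-1$. Apply Lemma~\ref{lem:count}(ii) to the profile on $[n]$ with off-diagonal entries $(\Delta-1)/n$. This gives
\[
\beta(\cP_\alpha)\ge(1-o(1))\tfrac\Delta2\log(n/\Delta),
\]
which is the claimed expression.

Conversely, take $G\in\cP_\alpha$ and a profile whose row sums are bounded by the $k$ largest degrees of $G$. Call a vertex heavy if its degree is at least $\Delta$, and light otherwise. There are at most $L=\lceil C'\Delta\log n\rceil$ heavy vertices, and they satisfy \eqref{eq:env} with $C'$ in place of $C$. For large $n$, the entropy splits into three parts.
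\begin{itemize}
\item Heavy pairs contribute $O(kn^{1/\alpha})$, by Lemma~\ref{lem:kappa}(ii).
\item Mixed pairs contribute at most $kLH(\Delta/L)=O(k\Delta\log\log n)$, by concavity in each light row.
\item Light pairs contribute at most $\frac k2nH(\Delta/n)$, by the same argument.
\end{itemize}
The first two terms are $o(k\Delta\log n)$. Hence $\beta(G)\le(1+o(1))\frac\Delta2\log(n/\Delta)$ by Lemma~\ref{lem:count}(i), and Theorem~\ref{thm:main} completes the proof.
\end{proof}

Our hosts are not explicit. If only the order of magnitude matters, an elementary polynomial-time scheme suffices for Theorems~\ref{thm:edges} and~\ref{thm:power}. Sort the vertices by decreasing degree. Let vertex $i$ store $i$ and the index of its set of earlier neighbors among the subsets of $[i-1]$, listed by size and then lexicographically. This takes $iH(\min\{1/2,d_i/i\})+O(\log n)$ bits. The main term is at most $h\sup g$ under \eqref{eq:env}, and at most $2\gamma\sqrt m$ on $\mathcal E(n,m)$, where $d_i\le2m/i$. We do not know whether the sharp constants can be attained in polynomial time, or whether the error in Theorem~\ref{thm:main} can be reduced to $O(\log n)$.

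\section{Lower Bounds on the Label Length}\label{sec:lower}

All three bounds use the same observation. Suppose that $R$ graphs on a common set of $k$ vertices belong to $\F$ once isolated vertices are added. Each of them is determined by the images of these $k$ vertices in a host. Therefore
\begin{equation}\label{eq:counting}
\ell(\F)\ge(\log R)/k.
\end{equation}

\subsection{Degree-monotone families}\label{sec:lowdeg}

Take $G\in\F$ and its $k$ vertices of largest degree. Any graph on these vertices that respects the bounds $d_1,\dots,d_k$ belongs to $\F$ after padding. Thus \eqref{eq:counting} gives $\ell(\F)\ge\beta(G)$.

\subsection{Graphs with $m$ edges}\label{sec:lowedges}

Put $x=\sqrt{2m/p_*}$, $k=\lceil x\rceil+1$ and $Q=\binom k2$. Then $k\le x+2\le n$ and $Q\ge m/p_*$. Since $QH(m/Q)$ increases with $Q$,
\begin{align*}
\log\binom Qm&\ge QH(m/Q)-\log(Q+1)\\
&\ge\frac m{p_*}H(p_*)-k=\gamma x\sqrt m-k.
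\end{align*}
By \eqref{eq:counting},
\[
\ell(\mathcal E(n,m))\ge\gamma\sqrt m\,\frac x{x+2}-1\ge\gamma\sqrt m-2,
\]
where we used $2\gamma\sqrt m/x=H(p_*)\le1$.

\subsection{Power-law graphs}\label{sec:lowpower}

Choose $(K,W)$ within $1/h$ of the supremum in \eqref{eq:kappa}, with $K$ in the compact interval of Lemma~\ref{lem:kappa}(i). Let $k=\lfloor Kh\rfloor-1$. For large $n$ we have $2\le k\le n$.

For $i\in[k]$, put $I_i=(i/h,(i+1)/h]$. For $i\ne j$, let $p_{ij}$ be the mean of $W$ on $I_i\times I_j$. Since $x\ge i/h$ on $I_i$, row $i$ of this profile sums to at most $h(i/h)^{-\rho}$.

These squares cover $[0,K]^2$ except for an area $O(1/h)$. Jensen's inequality therefore gives
\[
S(p)\ge\frac{h^2}2\iint H(W)-O(h)\ge\kappa_\alpha Kh^2-O(h).
\]
Apply Lemma~\ref{lem:count}(ii) with $d_i=\lfloor h(i/h)^{-\rho}\rfloor$ and $s=1$. The graphs counted by $N(d)$ satisfy \eqref{eq:env} after padding. As $k\le Kh$, inequality \eqref{eq:counting} yields
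\[
\ell(\cP(n,C,\alpha))\ge\kappa_\alpha h-O(\log^2n).
\]

\section{Analysis of the Layered Host}\label{sec:analysis}

We first prove Theorem~\ref{thm:host}, by assigning types and then embedding. We then bound the rates in the two models used above.

\subsection{Assigning the layers}

Given types $\tau:[n]\to T$, define the cost of a pair as before, using the probability $w(\tau(u),\tau(v))$. Let $c(U)$ be the total cost inside $U$. The next lemma replaces a parameter chosen separately for each $U$ by a single assignment that works for all $U$, with no loss in rate.

\begin{lem}[\textsc{layering}]\label{lem:layer}
If $G$ has rate at most $\lambda$, there is an assignment of types such that $c(U)\le\lambda|U|$ for every $U\subseteq[n]$.
\end{lem}

\begin{proof}
Fix descriptors $\sigma$ as in the definition of the rate, and set $U_1=[n]$. While $U_t$ is nonempty, choose $\theta_t$ with $c_{\theta_t}(U_t)\le\lambda|U_t|$. Let $U_{t+1}$ be an inclusion-minimal maximizer of
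\[
f_t(A)=c_{\theta_t}(A)-\lambda|A|,\qquad A\subseteq U_t.
\]
Since $f_t(U_t)\le0=f_t(\varnothing)$, the set $U_{t+1}$ is a proper subset of $U_t$. The process thus stops after at most $n$ steps. Give each vertex $v$ of $L_t=U_t\setminus U_{t+1}$ the type $(t,\theta_t,\sigma(v))$.

Fix $U$ and put $A_t=U\cap L_t$. A pair in $U$ whose earlier layer is $t$ is priced by $\theta_t$. It lies inside $A_t\cup U_{t+1}$ but not inside $U_{t+1}$. Costs are nonnegative, so these pairs together cost at most
\[
c_{\theta_t}(A_t\cup U_{t+1})-c_{\theta_t}(U_{t+1}).
\]
This is at most $\lambda|A_t|$, because $f_t(A_t\cup U_{t+1})\le f_t(U_{t+1})$. Summing over $t$ proves the lemma.
\end{proof}

\subsection{Embedding in the host}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
The host has $n^3|T|M\le2n^5|\Theta||D|2^\lambda$ vertices.

Fix $G$ of rate at most $\lambda$, with types as in Lemma~\ref{lem:layer}. In one block, let $X$ count the vectors $x\in[M]^n$ for which $v\mapsto(v,\tau(v),x_v)$ is an induced embedding of $G$. Each vector succeeds with probability $\pi=2^{-c([n])}$, so $\E X=M^n\pi$.

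Suppose that $x$ and $x'$ agree exactly on $U$. The two maps then share exactly the host pairs that come from pairs inside $U$. Both succeed with probability $\pi^22^{c(U)}$. For given $x$ and $U$ there are at most $M^{n-|U|}$ choices of $x'$. Hence
\[
\frac{\E X^2}{(\E X)^2}\le\sum_{U\subseteq[n]}\frac{2^{c(U)}}{M^{|U|}}\le\sum_{U\subseteq[n]}n^{-|U|}\le e.
\]
By the Cauchy--Schwarz inequality, $X>0$ with probability at least $1/e$. All $n^2$ blocks therefore miss $G$ with probability at most $(1-1/e)^{n^2}<2^{-n^2/2}$. There are fewer than $2^{n^2/2}$ graphs on $[n]$, and a union bound finishes the proof.
\end{proof}

\subsection{Rate in the density model}

\begin{lem}[\textsc{density model}]\label{lem:density}
There is an edge model with $|D|=1$ and $|\Theta|\le n^3$ in which every graph in $\mathcal E(n,m)$ has rate at most $\gamma\sqrt m+3$.
\end{lem}

\begin{proof}
Use the constant probabilities $(r+1)/(Q+2)$, where $Q=\binom k2$, $2\le k\le n$ and $0\le r\le Q$. If $U$ has $k\ge2$ vertices and spans $r\le m$ edges, the corresponding parameter has cost at most
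\begin{align*}
QH(r/Q)+Q\log(1+2/Q)&\le\gamma\sqrt{2rQ}+3\\
&\le\gamma k\sqrt m+3.
\end{align*}
Sets with fewer than two vertices have cost zero.
\end{proof}

\subsection{Rate in the degree model}

A maximum-entropy model for a degree sequence has one real parameter per vertex, which is far too much for a label. We shall see that all these parameters can be recovered from the degrees and a single analytic function, and that this function has a short description.

Write
\[
q(x)=\frac1{1+2^x},\qquad\varphi(x)=\log(1+2^{-x}).
\]
Then $\varphi'=-q$ and $H(q(x))=\varphi(x)+xq(x)$. Under the probability $q(x)$, a non-edge costs $\varphi(x)$ and an edge costs $\varphi(x)+x$. Both costs are $1$-Lipschitz in $x$.

Let $\mathcal A$ be the class of functions $F(x)=\sum_{i=1}^kq(b_i+x)$ with $k\le n$ and all $b_i\ge0$. For $F\in\mathcal A$ and $d\ge0$, put
\[
a_F(d)=\min\{x\ge0:F(x)\le d+x\}.
\]
Since $F(\log n)\le1\le\log n$, we have $a_F(d)\le\log n$.

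\begin{lem}[\textsc{a small net}]\label{lem:net}
There is a set $\Theta\subseteq\mathcal A$ with $\log|\Theta|=O(\log^3n)$ and the following property. For every $F\in\mathcal A$, some $\theta\in\Theta$ satisfies $|a_\theta(d)-a_F(d)|\le1/n$ for all $d\ge0$.
\end{lem}

The proof is in Appendix~\ref{app:proofs}. The \emph{degree model} has this parameter set, descriptors $D=\{0,\dots,n-1\}$, and probabilities
\[
p_\theta(d,d')=q\big(a_\theta(d)+a_\theta(d')\big).
\]

\begin{lem}[\textsc{degree model}]\label{lem:degree}
In the degree model, every $n$-vertex graph $G$ has rate at most $\beta(G)+O(\log^2n)$.
\end{lem}

\begin{proof}
The descriptor of $v$ is its degree $d_v$ in the whole graph $G$. Fix $U$ with $k=|U|\ge2$. Let $a\in[0,\infty)^U$ minimize the continuous coercive function
\[
\frac12\sum_{u,v\in U}\varphi(a_u+a_v)+\sum_{v\in U}\Big(d_va_v+\frac{a_v^2}2\Big),
\]
where the first sum runs over ordered pairs and includes $u=v$. Set $F(x)=\sum_{u\in U}q(a_u+x)$. The first-order conditions are
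\begin{equation}\label{eq:kkt}
F(a_v)\le d_v+a_v,\quad\text{with equality if }a_v>0.
\end{equation}
As $F$ is decreasing, this says that $a_v=a_F(d_v)$. In particular, $a_v\le\log n$.

Consider the profile $p_{uv}=q(a_u+a_v)$, $u\ne v$. By \eqref{eq:kkt}, its row sums are at most $d_v+\log n$, and $a_vd_v\le a_vF(a_v)$. Degrees in $G[U]$ do not exceed degrees in $G$. The cost of $G[U]$ under this profile is therefore at most
\begin{align*}
&\sum_{u<v}\varphi(a_u+a_v)+\sum_va_vF(a_v)\\
&\qquad=S(p)+\sum_va_vq(2a_v)\le S(p)+k.
\end{align*}
Now replace $F$ by the element $\theta$ given by Lemma~\ref{lem:net}. The cost of each pair changes by at most $2/n$, so $c_\theta(U)\le S(p)+2k$.

Lemma~\ref{lem:count}(ii), with $s=\log n$, gives
\[
c_\theta(U)\le\log N\big((d_v)_{v\in U}\big)+O(k\log^2n).
\]
Replacing these degrees by the $k$ largest degrees of $G$ can only increase $N$. The first term is thus at most $k\beta(G)$.
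\end{proof}

\appendices

\section{Matrices with prescribed margins}\label{app:barv}

We use Theorem~1.1 of \citet{Barv} in the following form, obtained by applying Stirling's inequalities to its explicit factors.

\begin{thm}[\textsc{barvinok}]
Let $0<r_i<b$ for $i\in[a]$ and $0<c_j<a$ for $j\in[b]$ be integers with $\sum r_i=\sum c_j$. The number of $a\times b$ zero-one matrices with these row and column sums is at least
\[
\big(e\sqrt{a+b}\big)^{-(a+b)}\inf_{y,z>0}\frac{\prod_{i,j}(1+y_iz_j)}{\prod_iy_i^{r_i}\prod_jz_j^{c_j}}.
\]
\end{thm}

Let $x\in[0,1]^{a\times b}$ have integer row and column sums. It follows that the number of zero-one matrices with the same sums is at least
\begin{equation}\label{eq:barv}
\big(e\sqrt{a+b}\big)^{-(a+b)}\,2^{\sum_{i,j}H(x_{ij})}.
\end{equation}
To see this, first delete rows and columns that are identically $0$ or identically $1$, until none remains. They carry no entropy, the remaining sums are still integers, and the bound is trivial if nothing is left. Then sum the inequalities
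\[
\log(1+y_iz_j)\ge H(x_{ij})+x_{ij}\log(y_iz_j)
\]
to bound the infimum from below.

\section{Proofs of Lemmas in the Main Text}\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:count}}

For (i), draw a graph uniformly among those counted by $N(d)$, and let $p_{ij}$ be the probability of the edge $ij$. The row sums are at most $d_i$, and subadditivity of entropy gives $\log N(d)\le S(p)$.

For (ii), let $L=\lceil\log k\rceil$ and name the vertices by distinct binary strings of length $L$. Group the pairs according to their longest common prefix. This partitions them into complete bipartite graphs $A\times B$, and each vertex belongs to at most $L$ of these.

Consider the restriction of $p$ to one such $A\times B$, and let $\Sigma$ be the sum of its entries. Add a column that rounds each row sum up to the next integer, and a row that does the same for the column sums. Put $\Sigma-\lfloor\Sigma\rfloor$ in the corner. The enlarged matrix has entries in $[0,1]$, and all its row and column sums are integers.

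Apply \eqref{eq:barv} and discard the added row and column, which loses a factor at most $2^{|A|+|B|+1}$. We obtain a collection of bipartite graphs on $A\times B$ whose cardinality has logarithm at least
\[
\sum_{i\in A,\,j\in B}H(p_{ij})-O\big((|A|+|B|)\log k\big).
\]
In each of them, every degree exceeds the corresponding row or column sum of the restriction by less than $1$.

Choosing one graph for each bipartite part gives at least $2^{S(p)-O(kL\log k)}$ distinct graphs on $[k]$ with $\deg(i)\le d_i+s+L$. From each, delete at most $k(s+L)$ edges to obtain a graph counted by $N(d)$. There are at most $k^{2k(s+L)}$ possible sets of deleted edges, and (ii) follows. \hfill$\square$

\subsection*{Proof of Lemma~\ref{lem:kappa}}

The choice $W=1/2$ and $K=2^{1-1/\alpha}$ is admissible and has value $2^{-1/\alpha}$. For any admissible pair, symmetry and Jensen's inequality give
\begin{align*}
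\frac1{2K}\iint H(W)&=\frac1K\int_0^K\!\!\int_0^xH(W(x,y))\,dy\,dx\\
&\le\frac1K\int_0^Kg(x)\,dx.
\end{align*}
The function $g$ is continuous and tends to $0$ at $0$ and at infinity. So it is bounded, and the last average tends to $0$ as $K\to0$ and as $K\to\infty$. This proves (i).

For (ii), take $K=k/h$ and $W(x,y)=p_{\lceil hx\rceil,\lceil hy\rceil}$ on $(0,K]^2$. If $i=\lceil hx\rceil$, then
\[
\int_0^KW(x,y)\,dy\le(i/h)^{-\rho}\le x^{-\rho}.
\]
Thus $W$ is admissible, and its value in \eqref{eq:kappa} is $S(p)/(hk)$. \hfill$\square$

\subsection*{Proof of Lemma~\ref{lem:net}}

If $|\operatorname{Im}z|\le2$, then $\operatorname{Re}2^z>0$, because $2\ln2<\pi/2$. Every $F\in\mathcal A$ is therefore analytic on this strip and bounded there by $n$. By Cauchy's estimate, its $r$th Taylor coefficient at any real point is at most $n2^{-r}$ in absolute value.

Let $J=\lceil\log n\rceil$. At each of the points $0,1,\dots,J$, record the first $J+2$ coefficients by the interval of length $1/(4n)$ in a fixed grid that contains them. This divides $\mathcal A$ into at most
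\[
(8n^2+1)^{(J+1)(J+2)}=2^{O(\log^3n)}
\]
classes. Let $\Theta$ contain one function from each nonempty class.

Every $x\in[0,\log n]$ is within $1/2$ of one of these points. The unrecorded part of the Taylor series at that point is at most $\sum_{r\ge J+2}n4^{-r}\le1/(12n)$. Two functions $F$ and $\theta$ in the same class thus differ on $[0,\log n]$ by at most
\[
\frac1{2n}+\frac1{6n}<\frac1n.
\]
Finally, let $x=a_F(d)$. Since $\theta$ is nonincreasing,
\[
\theta(x+1/n)\le\theta(x)\le F(x)+1/n\le d+x+1/n.
\]
Hence $a_\theta(d)\le a_F(d)+1/n$, and the reverse inequality follows by symmetry. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[Abrahamsen et~al.(2017)]{AAHKS}
M.~Abrahamsen, S.~Alstrup, J.~Holm, M.~B.~T. Knudsen and M.~St\"ockel, ``Near-optimal induced universal graphs for bounded degree graphs,'' \emph{ICALP}, 2017. arXiv:1607.04911.

\bibitem[Alon(2017)]{Alon}
N.~Alon, ``Asymptotically optimal induced universal graphs,'' \emph{Geom. Funct. Anal.}, vol.~27, 2017.

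\bibitem[Alon and Nenadov(2019)]{AN}
N.~Alon and R.~Nenadov, ``Optimal induced universal graphs for bounded-degree graphs,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~166, 2019.

\bibitem[Alstrup et~al.(2019)]{AKTZ}
S.~Alstrup, H.~Kaplan, M.~Thorup and U.~Zwick, ``Adjacency labeling schemes and induced-universal graphs,'' \emph{SIAM J. Discrete Math.}, vol.~33, 2019.

\bibitem[arXiv:2612.16638(2026)]{ER}
``Erd\H os--R\'enyi random graphs are near-optimal induced-universal graphs for bounded-degree graphs,'' preprint, arXiv:2612.16638, 2026.

\bibitem[Barvinok(2010)]{Barv}
A.~Barvinok, ``On the number of matrices and a random matrix with prescribed row and column sums and 0--1 entries,'' \emph{Adv. Math.}, vol.~224, 2010.

\bibitem[Bollob\'as(1981)]{Boll}
B.~Bollob\'as, ``Threshold functions for small subgraphs,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~90, 1981.

\bibitem[Bonamy et~al.(2021)]{BEGS}
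M.~Bonamy, L.~Esperet, C.~Groenland and A.~Scott, ``Optimal labelling schemes for adjacency, comparability, and reachability,'' \emph{STOC}, 2021. arXiv:2012.01764.

\bibitem[Bonnet et~al.(2024)]{BDSZZ}
\'E.~Bonnet, J.~Duron, J.~Sylvester, V.~Zamaraev and M.~Zhukovskii, ``Tight bounds on adjacency labels for monotone graph classes,'' \emph{ICALP}, 2024.

\bibitem[Chatterjee et~al.(2011)]{CDS}
S.~Chatterjee, P.~Diaconis and A.~Sly, ``Random graphs with a given degree sequence,'' \emph{Ann. Appl. Probab.}, vol.~21, 2011.

\bibitem[Fujishige(1980)]{Fuji}
S.~Fujishige, ``Lexicographically optimal base of a polymatroid with respect to a weight vector,'' \emph{Math. Oper. Res.}, vol.~5, 1980.

\bibitem[Hakimi(1965)]{Hakimi}
S.~L. Hakimi, ``On the degrees of the vertices of a directed graph,'' \emph{J. Franklin Inst.}, vol.~279, 1965.

\bibitem[Hatami and Hatami(2022)]{HH}
H.~Hatami and P.~Hatami, ``The implicit graph conjecture is false,'' \emph{FOCS}, 2022.

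\bibitem[Kannan et~al.(1992)]{KNR}
S.~Kannan, M.~Naor and S.~Rudich, ``Implicit representation of graphs,'' \emph{SIAM J. Discrete Math.}, vol.~5, 1992.

\bibitem[Moon(1965)]{Moon}
J.~W. Moon, ``On minimal $n$-universal graphs,'' \emph{Proc. Glasgow Math. Assoc.}, vol.~7, 1965.

\bibitem[Petersen et~al.(2015)]{PRSW}
C.~Petersen, N.~Rotbart, J.~G. Simonsen and C.~Wulff-Nilsen, ``Near-optimal adjacency labeling scheme for power-law graphs,'' arXiv:1502.03971, 2015. Conference version in \emph{ICALP}, 2016.

\bibitem[Spinrad(2003)]{Spinrad}
J.~P. Spinrad, \emph{Efficient Graph Representations}. American Mathematical Society, 2003.

\end{thebibliography}
\end{document}
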